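\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\n}{\boldsymbol n}
\newcommand{\one}{\mathbf 1}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\Res}{\mathcal J}
\newcommand{\tp}{\tilde p}

\title{Uniqueness and rate of convergence for a relaxed Cahn--Hilliard tumour growth model with single-well potential and degenerate mobility}
\author{Claude}
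\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We study the elliptic relaxation, with parameter $\delta>0$, of a Cahn--Hilliard tumour growth model with nutrient, chemotaxis, degenerate mobility and single-well potential. Cavaterra, Fornoni, Grasselli and Perthame constructed weak solutions and showed that a subsequence converges as $\delta\to0$. We prove that the relaxed problem is well posed in two and three dimensions. Its weak solution is unique and depends H\"older continuously on the data, even if the tumour fraction vanishes on part of the domain. We also prove convergence with the optimal order $\delta$ as long as the original system has a regular solution separated from the pure phases, and we show that such a solution is unique among all weak solutions. Finally, existence and subsequential convergence are extended to proliferation functions that need not vanish at saturation, including the linear one.
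\end{abstract}

\section{Introduction}

Phase-field models describe a solid tumour through the volume fraction $\phi\in[0,1]$ of tumour cells and the concentration $\sigma$ of a nutrient. Let $\Omega\subset\R^d$, $d=2,3$, be a bounded domain and let $Q_T=\Omega\times(0,T)$. We consider the system
\begin{align}
&\partial_t\phi-\dv\big(b(\phi)\nabla(\mu+\Psi_+'(\phi))\big)=P(\phi)\big(\sigma+\chi(1-u)-\mu-\Psi_+'(\phi)\big),\label{eq:phi}\\
&\mu=-\gamma\Delta u+\Psi_-'(u)-\chi\sigma,\qquad u=\phi-\tfrac\delta\gamma\mu,\label{eq:mu}\\
&\partial_t\sigma-\Delta\big(\sigma+\chi(1-u)\big)=-P(\phi)\big(\sigma+\chi(1-u)-\mu-\Psi_+'(\phi)\big)\label{eq:sigma}
\end{align}
in $Q_T$, together with
\begin{equation}\label{eq:bc}
\partial_{\n}u=b(\phi)\partial_{\n}(\mu+\Psi_+'(\phi))=\partial_{\n}\sigma=0\ \text{ on }\partial\Omega,\qquad (\phi,\sigma)(0)=(\phi_0,\sigma_0).
\end{equation}
Here $\gamma>0$ is the interface parameter, $\chi\ge0$ the chemotactic coefficient and $P$ the proliferation function. The reference choices for the mobility and for the potential $\Psi=\Psi_++\Psi_-$ are (see \cite{AACGV})
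\begin{equation}\label{eq:proto}
\begin{gathered}
b(s)=s(1-s)^2,\qquad \Psi_+(s)=-(1-s^*)\log(1-s)-\frac{s^3}3,\\
\Psi_-(s)=-(1-s^*)\Big(\frac{s^2}2+s\Big),\qquad 0<s^*\le0.7.
\end{gathered}
\end{equation}
For $\delta=0$ this is the model of Hawkins-Daarud, van der Zee and Oden \cite{HZO}, who take $P(s)=P_0s$. For $\delta>0$ all equations are of second order. This relaxation was devised by Perthame and Poulain \cite{PP} for the Cahn--Hilliard equation alone, and it was discretised in \cite{BP}.

Cavaterra, Fornoni, Grasselli and Perthame \cite{CFGP} introduced \eqref{eq:phi}--\eqref{eq:bc} for $\delta>0$. They proved that weak solutions exist and that a subsequence tends, as $\delta\to0$, to a weak solution of the type defined by Elliott and Garcke \cite{EG}. Their results give neither uniqueness nor an error bound. Moreover, following \cite{FLR}, they assume $\sqrt P\le Cb$ near $0$ and $1$. For \eqref{eq:proto} this means $P(s)\le Cs^2(1-s)^4$, which excludes both $P_0s$ and $P_0s(1-s)^2$.

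The difficulty with uniqueness appears once the relaxed system is read as a Keller--Segel system, as in \cite{EPP}. With $k=\gamma/\delta$ and $A'=b\,(k+\Psi_+'')$, the left-hand side of \eqref{eq:phi} equals
\[
\partial_t\phi-\Delta A(\phi)+k\dv(b(\phi)\nabla u),
\]
so that degenerate diffusion is combined with a nonlinear drift. Duality and $H^{-1}$ arguments \cite{DGJ,LW} require in essence $|b'|^2\le CA'$. This fails for \eqref{eq:proto}, where $b'(0)=1$ and $A'(0)=0$. For a related fully parabolic volume-filling system, Geltner, J\"ungel and Zhang \cite{GJZ} recently proved weak--strong uniqueness, with a strong solution separated from $0$ and $1$. Conti, Galimberti, Gatti, Giorgini and Ricchi \cite{CGGGR} study a different second-order approximation of the Cahn--Hilliard equation. For non-degenerate mobility they obtain uniqueness and, in two dimensions, an error bound of order $1/2$. For degenerate mobility they obtain existence and subsequential convergence. The degenerate nonlocal-to-local limit in \cite{ES} also rests on compactness, and the weak--strong uniqueness principle of \cite{BEHL} needs a positive mobility.

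Our main result, Theorem \ref{thm:uniq}, is the uniqueness of weak solutions for $\delta>0$, with no separation or extra regularity assumed on either solution. We start from an $L^1$ estimate based on Otto's doubling of the time variable \cite{O}. It leaves the term $\iint|\nabla b(\phi_2)||\nabla(u_1-u_2)|$, which the natural $L^2$ bound on $\nabla b(\phi_2)$ does not control well enough in three dimensions. We split $\nabla(u_1-u_2)$ into dyadic scales. At each scale we use a local entropy inequality whose weight is the difference of the two solutions, smoothed at that scale. All scales then contribute the same amount. Only a logarithm is lost, and we can conclude in the manner of Yudovich \cite{Y}.

Theorem \ref{thm:rate} gives the error bound of order $\delta$ and weak--strong uniqueness for $\delta=0$. Its proof uses a relative entropy, as \cite{GJZ} does for a second-order system, built here on the entropy of \cite{EG}. Theorems \ref{thm:ex} and \ref{thm:lim} extend the two results of \cite{CFGP}. For \eqref{eq:proto}, all four theorems allow every non-negative $P\in C^2([0,1])$ with $P(0)=0$. We do not prove uniqueness for $\delta=0$, or a rate, once the limit solution touches a pure phase.

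Section \ref{sec:main} contains the assumptions and the statements. Approximating solutions are constructed in Section \ref{sec:appr}, and the four theorems are proved in Sections \ref{sec:ex}--\ref{sec:rate}. Two auxiliary lemmas are given in the Appendix.

\section{Main results}\label{sec:main}

Let $H=L^2(\Omega)$, $V=H^1(\Omega)$ and $W=\{v\in H^2(\Omega):\partial_{\n}v=0\}$, so that $W\subset L^\infty(\Omega)$. We write $\norm\cdot_p$ for the norm of $L^p(\Omega)$, $\norm\cdot$ and $(\cdot,\cdot)$ for the norm and product of $H$, and $\langle\cdot,\cdot\rangle$ for the duality between $V^*$ and $V$. We set
\[
k=\frac\gamma\delta,\quad \psi=\Psi_+',\quad \beta=b\psi',\quad h=P\psi,\quad a=kb+\beta,\quad A(s)=\int_0^sa .
\]
The entropy density $\eta$ solves $b\eta''=1$ with $\eta(1/2)=\eta'(1/2)=0$, and $\mathcal S(\phi)=\int_\Omega\eta(\phi)$. At the endpoints, $\Psi_+$ and $\eta$ are defined by their limits, which may be $+\infty$. The following assumptions hold throughout.

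\begin{enumerate}[label=\textbf{A\arabic*.},ref=\textbf{A\arabic*}]
\item\label{A1} $\Omega\subset\R^d$, $d=2,3$, is a bounded $C^2$ domain, $T,\gamma>0$ and $\chi\ge0$.
\item $\Psi_+\in C^2([0,1))$ is convex and $\psi(s)\to+\infty$ as $s\to1$. Moreover, $\Psi_-\in C^2(\R)$, $L:=\sup|\Psi_-''|<\infty$ and $\delta L<\gamma$.
\item $b\in C([0,1])$ is positive in $(0,1)$, $b(0)=b(1)=0$, and $\beta$ extends continuously to $[0,1]$.
\item $P\in C([0,1])$, $P\ge0$, $P(0)=0$, and $h(1):=\lim_{s\to1}h(s)$ exists in $[0,+\infty]$.
\item\label{A5} $\phi_0,\sigma_0\in H$, $0\le\phi_0\le1$ and $\Psi_+(\phi_0)\in L^1(\Omega)$.
\end{enumerate}
The remaining assumptions are used only where stated.
\begin{enumerate}[label=\textbf{A\arabic*.},ref=\textbf{A\arabic*},start=6]
\item\label{A6} $b$ and $P$ are Lipschitz. For some $\Lambda>0$, the function $h_\Lambda(s)=h(s)+\Lambda s$ is non-decreasing and $s|b'(s)|^2\le\Lambda(b(s)+\beta(s))$ a.e.
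\item\label{A7} $\sqrt P|\eta'|\le C(1+\sqrt P|\psi|)$ in $(0,1)$, and $\eta(\phi_0)\in L^1(\Omega)$.
\item\label{A8} $b\in C^1([0,1])$ and $\phi_0\in V$.
\item\label{A9} $b'$, $\psi'$ and $P$ are locally Lipschitz in $(0,1)$.
\end{enumerate}

\begin{remark}
The hypotheses of \cite[Theorem 2.3]{CFGP} imply \ref{A1}--\ref{A5} and \ref{A7} (see \cite[Remark 2.2]{CFGP}). Those of \cite[Theorem 2.8]{CFGP} add \ref{A8}.

For \eqref{eq:proto}, all the structural conditions hold whenever $P\in C^2([0,1])$, $P\ge0$ and $P(0)=0$. Indeed,
\[
s|b'|^2=(1-3s)^2b,\qquad \eta'=\log\frac s{1-s}+\frac1{1-s}-2,\qquad \psi=\frac{1-s^*}{1-s}-s^2,
\]
and $h-(1-s^*)P(1)/(1-s)$ is Lipschitz.
\end{remark}

Let $\delta>0$. Since $k>L$, for each $f\in V^*$ the problem
\begin{equation}\label{eq:F}
\mathcal F(f)=\min_{v\in V}\Big\{\int_\Omega\Big(\frac\gamma2|\nabla v|^2+\frac k2v^2+\Psi_-(v)\Big)-\langle f,v\rangle\Big\}
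\end{equation}
is strongly convex. Its minimiser $\mathcal U(f)$ solves $-\gamma\Delta v+kv+\Psi_-'(v)=f$ with $\partial_{\n}v=0$. The map $\mathcal U$ is Lipschitz from $V^*$ to $V$ and from $H$ to $W$, and $\mathcal F\in C^1(V^*)$ with $\mathcal F'=-\mathcal U$. Equation \eqref{eq:mu} and the flux in \eqref{eq:phi} take the form
\begin{equation}\label{eq:uJ}
u=\mathcal U(k\phi+\chi\sigma),\qquad \mu=k(\phi-u),\qquad J=\nabla A(\phi)-kb(\phi)\nabla u .
\end{equation}
For all $\delta\ge0$ we use the notation
\begin{equation}\label{eq:q}
N=\sigma+\chi(1-u),\quad q=N-\mu,\quad F=P(\phi)q-h(\phi),\quad r=\Psi_-'(u)-\chi\sigma .
\end{equation}
On the set $E=\{0<\phi<1\}$ we have $F=P(\phi)R$, where $R=q-\psi(\phi)$. An expression multiplied by $\one_E$ is understood to vanish outside $E$.

\begin{definition}\label{def:weak}
A weak solution for $\delta>0$ is a pair $\phi,\sigma\in H^1(0,T;V^*)$ which attains the initial data and satisfies
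\[
0\le\phi\le1,\qquad A(\phi),\ \sigma\in L^2(0,T;V),\qquad h(\phi)\in L^2(Q_T),
\]
and, for all $v\in V$ and a.e.\ in $(0,T)$,
\begin{equation}\label{eq:weak}
\langle\partial_t\phi,v\rangle+(J,\nabla v)=(F,v),\qquad \langle\partial_t\sigma,v\rangle+(\nabla N,\nabla v)=-(F,v).
\end{equation}
\end{definition}

This class contains the solutions of \cite{CFGP}. Its elements satisfy $\sigma\in C([0,T];H)$ and $u\in H^1(0,T;V)\cap L^\infty(0,T;W)$. The free energy is
\[
\mathcal E_\delta(\phi,\sigma)=\int_\Omega\Big(\Psi_+(\phi)+\Psi_-(u)+\frac\gamma2|\nabla u|^2+\frac{\mu^2}{2k}+\frac{\sigma^2}2+\chi\sigma(1-u)\Big).
\]

\begin{theorem}\label{thm:ex}
Assume \ref{A1}--\ref{A5} and let $\delta>0$. Then a weak solution exists. Every weak solution has $\phi\in C([0,T];H)$ and satisfies, for all $t\in[0,T]$,
\begin{equation}\label{eq:energy}
\mathcal E_\delta(\phi(t),\sigma(t))+\int_0^t\!\!\int_\Omega\Big(\one_E\frac{|J|^2}{b(\phi)}+\one_EP(\phi)R^2+|\nabla N|^2\Big)=\mathcal E_\delta(\phi_0,\sigma_0).
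\end{equation}
If \ref{A7} also holds, then $\phi,\mu\in L^2(0,T;V)$ and
\begin{equation}\label{eq:entropy}
\mathcal S(\phi(t))+\int_0^t\!\!\int_\Omega\big(\nabla\mu\cdot\nabla\phi+\one_E\psi'(\phi)|\nabla\phi|^2\big)=\mathcal S(\phi_0)+\int_0^t\!\!\int_\Omega\one_EF\eta'(\phi).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:uniq}
Assume \ref{A1}--\ref{A6} and let $\delta>0$. Then the weak solution is unique. Moreover, for every $M>0$ there are $C>0$ and $\alpha\in(0,1)$, which may depend on $\delta$ and $T$, such that any two weak solutions with $\norm{\Psi_+(\phi_{0,i})}_1+\norm{\sigma_{0,i}}\le M$, $i=1,2$, satisfy
\[
\sup_{[0,T]}\big(\norm{\phi_1-\phi_2}_1+\norm{\sigma_1-\sigma_2}_1\big)\le C\big(\norm{\phi_{0,1}-\phi_{0,2}}_1+\norm{\sigma_{0,1}-\sigma_{0,2}}_1\big)^\alpha .
\]
\end{theorem}

The choice $P=0$, $\chi=0$ gives uniqueness for the model of \cite{PP}. We now turn to the limit problem.

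\begin{definition}\label{def:lim}
Assume \ref{A8}. A weak solution for $\delta=0$ is a triple $(\phi,J,\sigma)$ with
\begin{gather*}
\phi\in H^1(0,T;V^*)\cap L^\infty(0,T;V)\cap L^2(0,T;W),\qquad 0\le\phi\le1,\\
\sigma\in H^1(0,T;V^*)\cap L^2(0,T;V),\qquad |J|,\ h(\phi)\in L^2(Q_T),
\end{gather*}
which attains the initial data and satisfies \eqref{eq:weak} with $u=\phi$ and $\mu=-\gamma\Delta\phi+r$. In addition, a.e.\ in $(0,T)$,
\begin{equation}\label{eq:flux}
(J,\xi)=-(\mu,\dv(b(\phi)\xi))+(\beta(\phi)\nabla\phi,\xi)\quad\text{for all }\xi\in V^d\text{ with }\xi\cdot\n=0 .
\end{equation}
The solution is called \emph{regular} if $2\kappa\le\phi\le1-2\kappa$ for some $\kappa>0$, $\sigma\in L^\infty(Q_T)$, and
\[
\phi\in H^1(0,T;H)\cap L^\infty(0,T;W^{2,\infty}(\Omega)),\qquad \mu\in L^2(0,T;W)\cap L^\infty(0,T;W^{1,\infty}(\Omega)).
\]
\end{definition}

This notion of weak solution follows \cite{EG}. It differs from \cite[Definition 2.7]{CFGP} in three points: the test fields are tangential, the terms with $\gamma\Delta\phi$ in the flux carry the sign produced by integration by parts, and $\phi$ is bounded rather than continuous in time with values in $V$.

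\begin{theorem}\label{thm:lim}
Assume \ref{A1}--\ref{A5}, \ref{A7} and \ref{A8}, and let $(\phi_\delta,\sigma_\delta)$ be any weak solutions with $\delta\to0$. Along a subsequence,
\begin{gather*}
\phi_\delta,\ u_\delta\to\phi\ \text{ in }L^2(0,T;V),\qquad \sigma_\delta\to\sigma\ \text{ in }L^2(Q_T),\\
u_\delta\rightharpoonup\phi\ \text{ in }L^2(0,T;W),\qquad \mu_\delta\rightharpoonup\mu,\quad J_\delta\rightharpoonup J\ \text{ in }L^2(Q_T),
\end{gather*}
where $(\phi,J,\sigma)$ is a weak solution for $\delta=0$.
\end{theorem}

\begin{theorem}\label{thm:rate}
Assume \ref{A1}--\ref{A5} and \ref{A7}--\ref{A9}. Suppose that the problem with $\delta=0$ has a regular solution $(\tilde\phi,\tilde J,\tilde\sigma)$ on $[0,T]$.
\begin{enumerate}[label=(\roman*)]
\item There are $\delta_0,C>0$ such that, for $0<\delta\le\delta_0$, every weak solution with the same initial data satisfies
\begin{multline}\label{eq:rate}
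\norm{\phi_\delta-\tilde\phi}_{L^\infty(0,T;H)\cap L^2(0,T;V)}+\norm{\sigma_\delta-\tilde\sigma}_{L^\infty(0,T;H)\cap L^2(0,T;V)}\\
+\norm{u_\delta-\tilde\phi}_{L^2(0,T;W)}+\norm{\mu_\delta-\tilde\mu}_{L^2(Q_T)}\le C\delta .
\end{multline}
\item Every weak solution for $\delta=0$ with the same initial data equals $(\tilde\phi,\tilde J,\tilde\sigma)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The order in \eqref{eq:rate} is optimal. Indeed, $\phi_\delta-u_\delta=\delta\mu_\delta/\gamma$ and $\mu_\delta\to\tilde\mu$, so the left-hand side is not $o(\delta)$ unless $\tilde\mu\equiv0$. Note also that the weak solutions in (i) and (ii) are allowed to touch $0$ and $1$, and no energy or entropy inequality is imposed on them.
\end{remark}

\begin{remark}
Suppose that $\Omega$, the coefficients and the data are smooth, that $0<\phi_0<1$ in $\overline\Omega$, and that $\partial_{\n}\phi_0=\partial_{\n}\Delta\phi_0=\partial_{\n}\sigma_0=0$. Near such data the limit system is uniformly parabolic with triangular principal part. Maximal $L^p$-regularity with $p>d+4$ \cite[Chapters 5 and 6]{PS} then gives a regular solution for a short time. Our proofs do not use this fact.
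\end{remark}

\section{Approximating solutions}\label{sec:appr}

Fix $\delta>0$. We add linear diffusion and truncate the reaction in a way that preserves the bound $\phi\le1$ even if $P(1)>0$. For $n\ge1$ set
\[
a_n=a+\tfrac1n,\qquad A_n(s)=A(s)+\tfrac sn,\qquad h_n=\min\{h,n\},\qquad \psi_n=\min\{\psi,n\}.
\]
These functions are continuous on $[0,1]$, and $\psi_n$ is Lipschitz. Extend $a_n,b,P,h_n$ to $\R$ by their values at the endpoints. We consider
\begin{equation}\label{eq:appr}
\begin{aligned}
&\partial_t\phi_n-\dv\big(a_n(\phi_n)\nabla\phi_n-kb(\phi_n)\nabla u_n\big)=F_n:=\min\{P(\phi_n)q_n,n\}-h_n(\phi_n),\\
&\partial_t\sigma_n-\Delta\sigma_n+\chi\Delta u_n=-F_n,
\end{aligned}
\end{equation}
with no-flux conditions and data $(\phi_0,\sigma_0)$. Here $u_n$ and $q_n$ are given by \eqref{eq:uJ}--\eqref{eq:q}.

\begin{proposition}\label{prop:appr}
Problem \eqref{eq:appr} has a weak solution $\phi_n,\sigma_n\in H^1(0,T;V^*)\cap L^2(0,T;V)$ with $0\le\phi_n\le1$ and
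\[
\norm{A_n(\phi_n)}_{L^2(0,T;V)}+\norm{h_n(\phi_n)}_{L^2(Q_T)}+\norm{\phi_n}_{H^1(0,T;V^*)}+\norm{\sigma_n}_{H^1(0,T;V^*)\cap L^2(0,T;V)}\le C.
\]
The constant is independent of $n$. It depends on the data only through a bound for $\norm{\Psi_+(\phi_0)}_1+\norm{\sigma_0}$.
\end{proposition}

\begin{proof}
The coefficients are bounded and continuous, $a_n\ge1/n$, and
\[
\norm{u_n}_W+\norm{q_n}\le C(1+\norm{\phi_n}+\norm{\sigma_n}).
\]
We use the Galerkin scheme based on the Neumann eigenfunctions. Testing the equations with the two unknowns gives bounds in $L^\infty(0,T;H)\cap L^2(0,T;V)$, and then in $H^1(0,T;V^*)$, for fixed $n$. The Aubin--Lions lemma allows us to pass to the limit in the scheme.

On $\{\phi_n\le0\}$ we have $F_n=0$. On $\{\phi_n\ge1\}$ we have $F_n\le0$, because either $P(1)=0$ and $h_n(1)\ge0$, or $P(1)>0$ and $h_n(1)=n$. Since $b$ vanishes on both sets, testing with $\min\{\phi_n,0\}$ and $(\phi_n-1)_+$ gives $0\le\phi_n\le1$.

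Now test the first equation with $A_n(\phi_n)+\psi_n(\phi_n)$ and the second with $\sigma_n$. Since $0\le b\psi_n'\le\beta$,
\[
k(b(\phi_n)\nabla u_n,\nabla\psi_n(\phi_n))=-k\Big(\Delta u_n,\int_0^{\phi_n}b\psi_n'\Big)\le C\norm{u_n}_W .
\]
With $\bar P=1+\max P$ we have $P|\psi_n|\le\bar P|h_n|$ and $h_n^2\le\bar Ph_n\psi_n$ on $[0,1]$. Hence $F_n\psi_n(\phi_n)\le Cq_n^2-h_n(\phi_n)^2/(2\bar P)$. Young's inequality applied to the remaining terms yields
\begin{multline*}
\ddt\int_\Omega\Big(\frac{\sigma_n^2}2+\int_0^{\phi_n}(A_n+\psi_n)\Big)+c\big(\norm{\nabla A_n(\phi_n)}^2+\norm{\nabla\sigma_n}^2+\norm{h_n(\phi_n)}^2\big)\\
\le C(1+\norm{\sigma_n}^2).
\end{multline*}
As $-C\le\int_0^s\psi_n\le\Psi_+(s)-\Psi_+(0)$, Gronwall's lemma applies. The time derivatives are then bounded by means of \eqref{eq:appr}.
\end{proof}

\section{Proof of Theorem \ref{thm:ex}}\label{sec:ex}

\textsc{Passage to the limit.}
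Along a subsequence, $\phi_n\to\phi$ in $C([0,T];V^*)$ and weakly in $L^2(Q_T)$, while $\sigma_n\to\sigma$ in $L^2(Q_T)\cap C([0,T];V^*)$. Since $A_n(\phi_n)$ is bounded in $L^2(0,T;V)$ and $A_n\to A$ uniformly,
\[
\int_{Q_T}(A(\phi_n)-A(\phi))(\phi_n-\phi)\to0 .
\]
The function $A$ is strictly increasing, so $\phi_n\to\phi$ in measure. We may thus assume convergence a.e.\ and in $L^2(Q_T)$. It follows that $u_n\to u$ in $L^2(0,T;W)$ and $A_n(\phi_n)\rightharpoonup A(\phi)$ in $L^2(0,T;V)$. Also, $h_n(\phi_n)\to h(\phi)$ a.e.\ with values in $\R\cup\{+\infty\}$. By Fatou's lemma $h(\phi)\in L^2(Q_T)$, and $F_n\rightharpoonup F$ in $L^2(Q_T)$. Therefore $(\phi,\sigma)$ is a weak solution.

\medskip
\textsc{Continuity in time.}
From now on $(\phi,\sigma)$ is an arbitrary weak solution. Let $\hat A$ be a primitive of $A$. By Lemma \ref{lem:chain}, $\int_\Omega\hat A(\phi(t))$ is continuous in $t$. Since $\phi$ is weakly continuous in $H$,
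\[
\int_\Omega\big(\hat A(\phi(t))-\hat A(\phi(t_0))-A(\phi(t_0))(\phi(t)-\phi(t_0))\big)\to0\qquad\text{as }t\to t_0 .
\]
Strict convexity gives convergence in measure, hence $\phi\in C([0,T];H)$.

\medskip
\textsc{Energy identity.}
For $n\ge3$ let $\pi_n$ be the projection onto $[1/n,1-1/n]$, and let $E_n=\{1/n<\phi<1-1/n\}$. Since $\pi_n\circ A^{-1}$ is Lipschitz,
\begin{equation}\label{eq:trunc}
\pi_n(\phi)\in L^2(0,T;V),\qquad \nabla\pi_n(\phi)=\one_{E_n}\nabla A(\phi)/a(\phi).
\end{equation}
Outside $E$ we have $\nabla A(\phi)=0$, and so $J=0$, almost everywhere. Write
\begin{equation}\label{eq:EF}
\mathcal E_\delta(\phi,\sigma)=\int_\Omega\Big(\Psi_+(\phi)+\frac k2\phi^2+\frac{\sigma^2}2+\chi\sigma\Big)+\mathcal F(k\phi+\chi\sigma).
\end{equation}
Define $\mathcal E^n$ by replacing $\Psi_+(s)+ks^2/2$ with the primitive of $k\pi_n+\psi\circ\pi_n$ that has the same value at $1/2$. We test \eqref{eq:weak} with $k\pi_n(\phi)+\psi(\pi_n(\phi))-ku$ and with $N$. Lemma \ref{lem:chain} and $\mathcal F'=-\mathcal U$ give
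\begin{multline*}
\ddt\mathcal E^n+\int_\Omega\Big(\one_{E_n}\frac{|J|^2}{b(\phi)}+F\big(q-\psi(\pi_n(\phi))\big)+|\nabla N|^2\Big)\\
=k\int_\Omega\big((1-\one_{E_n})J\cdot\nabla u-F(\phi-\pi_n(\phi))\big).
\end{multline*}
Integrate in time and let $n\to\infty$. The right-hand side tends to $0$. Monotone convergence applies to $\mathcal E^n$ and to the flux term.

In the reaction term, $|P(\phi)\psi(\pi_n(\phi))|\le|h(\phi)|+C$. The product $h(\phi)\psi(\pi_n(\phi))$ is bounded where $\phi$ stays away from $1$. Where $\phi$ is close to $1$, it is non-negative and non-decreasing in $n$ for large $n$. Thus every term on the left has a limit in $(-\infty,+\infty]$, and each limit must be finite. In particular, either $\{\phi=1\}$ is a null set or $h(1)=P(1)=0$. In both cases
\begin{equation}\label{eq:F0}
F=0\quad\text{a.e.\ outside }E,
\end{equation}
and \eqref{eq:energy} follows.

\medskip
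\textsc{Entropy identity.}
On $E$ we have $\psi(\phi)=q-R$. Hence \ref{A7} gives
\begin{equation}\label{eq:Feta}
|F\eta'(\phi)|\le C\sqrt{P(\phi)}|R|\big(1+|q|+\sqrt{P(\phi)}|R|\big)\quad\text{on }E,
\end{equation}
and the right-hand side is integrable by \eqref{eq:energy}. Let $\eta_n$ be the primitive of $\eta'\circ\pi_n$ vanishing at $1/2$, so that $0\le\eta_n\uparrow\eta$. Testing with $\eta'(\pi_n(\phi))$ yields
\[
\ddt\int_\Omega\eta_n(\phi)+\int_\Omega\one_{E_n}(k+\psi'(\phi))|\nabla\pi_n(\phi)|^2=k(\nabla u,\nabla\pi_n(\phi))+(F,\eta'(\pi_n(\phi))).
\]
By \eqref{eq:F0} and \eqref{eq:Feta}, $\pi_n(\phi)$ is bounded in $L^2(0,T;V)$. So $\phi,\mu\in L^2(0,T;V)$ and
\begin{equation}\label{eq:J}
J=b(\phi)\nabla\mu+\beta(\phi)\nabla\phi .
\end{equation}
Monotone and dominated convergence now give \eqref{eq:entropy}.\qed

\section{Proof of Theorem \ref{thm:uniq}}\label{sec:uniq}

Constants in this section may depend on $\delta$. For $v\in W$ we write $[v]_p=\norm v_p+\norm{\nabla v}_p+\norm{\Delta v}_p$, and $\Res_s=(1-s\Delta)^{-1}$ denotes the Neumann resolvent. Given two weak solutions, set
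\begin{gather*}
w=\phi_1-\phi_2,\quad \rho=\sigma_1-\sigma_2,\quad U=u_1-u_2,\quad e=|w|+|\rho|\in C([0,T];H),\\
y(t)=\norm{e(t)}_1,\qquad m(t)=1+\norm{\sigma_1(t)}_\infty+\norm{\sigma_2(t)}_\infty .
\end{gather*}

\textsc{Preliminary bounds.}
We have $\partial_t\sigma_i-\Delta\sigma_i=-\chi\Delta u_i-F_i\in L^2(Q_T)$. For $t\le T$, the Neumann heat semigroup maps $H$ to $L^\infty(\Omega)$ with norm at most $Ct^{-d/4}$. Since $d\le3$, Duhamel's formula gives $m\in L^1(0,T)$. The functions $u_i$ are bounded, so \eqref{eq:mu} and Lemma \ref{lem:ker} imply
\begin{equation}\label{eq:m}
[u_i]_\infty+\norm{q_i}_\infty\le Cm .
\end{equation}
Next, $-\gamma\Delta U+cU=kw+\chi\rho$ with a coefficient $c(x,t)\in[k-L,k+L]$. Let $s_0=\gamma/(k-L)$. The comparison principle gives $|U|\le C\Res_{s_0}e$, and hence $|\Delta U|\le C(e+\Res_{s_0}e)$. By Lemma \ref{lem:ker},
\begin{equation}\label{eq:U}
[U]_1\le Cy,\qquad |\nabla U|\le C\sum_{j\ge0}2^{-j}K_je,\qquad K_j:=\Res_{4^{-j}}(1+\Res_{s_0}).
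\end{equation}
The operators $K_j:H\to W$ are symmetric in $H$ and preserve positivity. With $C$ independent of $j$, they satisfy
\begin{equation}\label{eq:K}
\norm{K_jf}_p\le2\norm f_p,\qquad [K_jf]_p\le C4^j\norm f_p,\qquad 1\le p\le\infty .
\end{equation}

\textsc{Local entropy estimate.}
Let $G(s)=s\log(2s)-s+1/2$, so that $0\le G\le1/2$ on $[0,1]$. We claim that $b(\phi_i)\in L^2(0,T;V)$ and that, for $0\le\zeta\in W$ and $t_0<t_1$,
\begin{equation}\label{eq:loc}
\big(G(\phi_i(t_1))-G(\phi_i(t_0)),\zeta\big)+c_0\int_{t_0}^{t_1}\!\!\int_\Omega|\nabla b(\phi_i)|^2\zeta\le C[\zeta]_1\int_{t_0}^{t_1}m,
\end{equation}
where $c_0=\min\{k,1\}/\Lambda$. We drop the index $i$ and set
\[
g_n=\log(2\pi_n),\qquad G_n(s)=\int_{1/2}^sg_n,\qquad D_n(s)=\int_0^sag_n,\qquad B_n(s)=\int_0^sbg_n' .
\]
Since $|g_n(s)|\le|\log(2s)|$ and $b(s)+P(s)\le Cs$, the functions $D_n$, $B_n$, $bg_n$ and $Pg_n$ are bounded uniformly in $n$. Moreover $-hg_n\le C$. Indeed, $|h(s)|\le Cs$ on $[0,1/2]$, while $h\ge-C$ and $0\le g_n\le\log2$ on $[1/2,1]$. Consequently $Fg_n(\phi)\le Cm$.

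Test the equation for $\phi$ with $g_n(\phi)\zeta$, use Lemma \ref{lem:chain}, and integrate by parts with $\partial_{\n}\zeta=\partial_{\n}u=0$. This gives
\begin{multline*}
\ddt(G_n(\phi),\zeta)+\int_\Omega\zeta\,\nabla A(\phi)\cdot\nabla g_n(\phi)=(D_n(\phi),\Delta\zeta)+k(b(\phi)g_n(\phi)\nabla u,\nabla\zeta)\\
-k(B_n(\phi),\zeta\Delta u+\nabla\zeta\cdot\nabla u)+(Fg_n(\phi),\zeta).
\end{multline*}
By \eqref{eq:m} the right-hand side is at most $Cm[\zeta]_1$. By \eqref{eq:trunc} and \ref{A6},
\[
\nabla A(\phi)\cdot\nabla g_n(\phi)=\one_{E_n}\frac{a(\phi)}\phi|\nabla\pi_n(\phi)|^2\ge c_0|\nabla b(\pi_n(\phi))|^2 .
\]
The choice $\zeta=1$ bounds $b(\pi_n(\phi))$ in $L^2(0,T;V)$. Since $G_n\to G$ uniformly, weak lower semicontinuity proves the claim. In particular,
\[
\mathcal I(t):=\int_0^t\!\!\int_\Omega|\nabla b(\phi_2)||\nabla U|
\]
is finite.

\medskip
\textsc{Local $L^1$ estimate.}
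We claim that, for $0\le\xi\in W$ with $[\xi]_\infty<\infty$ and $t_0<t_1$,
\begin{equation}\label{eq:kato}
(e(t_1)-e(t_0),\xi)\le C[\xi]_\infty\int_{t_0}^{t_1}my+k\norm\xi_\infty\big(\mathcal I(t_1)-\mathcal I(t_0)\big).
\end{equation}
Put $v_i=A(\phi_i)$. By the previous step, $\partial_t\phi_i-\Delta v_i=f_i$ holds weakly with Neumann conditions, where
\[
f_i=F_i-k\dv(b(\phi_i)\nabla u_i)\in L^1(Q_T).
\]
We double the time variable as in \cite{O}. Let $S_\eps(s)=\max\{-1,\min\{1,s/\eps\}\}$. For a.e.\ $\tau$, apply Lemma \ref{lem:chain} to $\phi_1(t)$ with $g(x,s)=\xi S_\eps(A(s)-v_2(\tau))$, choosing the primitive that vanishes at $s=\phi_2(\tau)$. Do the same with the roles of $(\phi_1,t)$ and $(\phi_2,\tau)$ exchanged, and add the results. With $v=v_1(t)-v_2(\tau)$, the diffusion terms combine into
\[
(\nabla v,\nabla(\xi S_\eps(v)))\ge(S_\eps(v)\nabla v,\nabla\xi)\xrightarrow[\eps\to0]{}-(|v|,\Delta\xi).
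\]
Set $\hat w=\phi_1(t)-\phi_2(\tau)$ and $\hat f=f_1(t)-f_2(\tau)$. Since $A$ is strictly increasing, we obtain
\[
(\partial_t+\partial_\tau)(|\hat w|,\xi)\le(|v|,\Delta\xi)+\int_\Omega\xi\sgn(\hat w)\hat f\qquad\text{in }\mathcal D'((0,T)^2).
\]
For $\lambda>0$ we bound $\sgn(\hat w)\hat f$ by $(|\hat w+\lambda\hat f|-|\hat w|)/\lambda$, which is Lipschitz in $(\hat w,\hat f)$. We then concentrate the test function on $t=\tau$, using the continuity of translations in $L^1$, and finally let $\lambda\to0$. With $f=f_1-f_2$, the result is
\begin{equation}\label{eq:kato1}
\ddt(|w|,\xi)\le(|v_1-v_2|,\Delta\xi)+\int_\Omega\xi\big(\sgn(w)f+\one_{\{w=0\}}|f|\big)\qquad\text{in }\mathcal D'(0,T).
\end{equation}

Let $\bar b=b(\phi_1)-b(\phi_2)$, $\bar h=h_\Lambda(\phi_1)-h_\Lambda(\phi_2)$ and $\bar F=P(\phi_1)q_1-P(\phi_2)q_2+\Lambda w$. Then $F_1-F_2=\bar F-\bar h$, and $\norm{\bar F}_1\le Cmy$ by \eqref{eq:m} and \eqref{eq:U}. We have
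\[
f=-k\dv(\bar b\nabla u_1)-\bar h+\big(\bar F-kb(\phi_2)\Delta U-k\nabla b(\phi_2)\cdot\nabla U\big).
\]
The first two terms vanish a.e.\ on $\{w=0\}$, and $\sgn(w)\bar h=|\bar h|$.

For a.e.\ $t$, the function $\sgn(w)\bar b$ belongs to $V$ and has gradient $\sgn(w)\nabla\bar b$. To see this, let $\bar b_\eps=\sgn(\bar b)(|\bar b|-\eps)_+$. By the uniform continuity of $b\circ A^{-1}$, there is $\eps'>0$ such that $\bar b_\eps=0$ on $\{|v_1-v_2|\le\eps'\}$. Thus $\sgn(w)\bar b_\eps=S_{\eps'}(v_1-v_2)\bar b_\eps$ has gradient $\sgn(w)\nabla\bar b_\eps$, and we let $\eps\to0$. It follows that
\[
-\int_\Omega\xi\sgn(w)\dv(\bar b\nabla u_1)=\int_\Omega\sgn(w)\bar b\,\nabla u_1\cdot\nabla\xi\le C[\xi]_\infty my .
\]
Since $|v_1-v_2|\le C|w|$, inequality \eqref{eq:kato1} becomes
\[
\ddt(|w|,\xi)+(|\bar h|,\xi)\le C[\xi]_\infty my+k\norm\xi_\infty\mathcal I' .
\]
On the other hand, $\partial_t\rho-\Delta\rho=-\chi\Delta U-\bar F+\bar h$. Testing with $\xi S_\eps(\rho)$ and letting $\eps\to0$ gives
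\[
\ddt(|\rho|,\xi)\le C[\xi]_\infty my+(|\bar h|,\xi).
\]
The terms with $\bar h$ cancel in the sum of the last two inequalities, which proves \eqref{eq:kato}.

\medskip
\textsc{Estimate at one scale.}
Let $G_2=G(\phi_2)$ and $Z(t)=\int_0^tmy$. Fix $j\ge0$ and a partition $(t_i)$ of $[0,t]$. By the symmetry of $K_j$, the increment of $(G_2,K_je)$ over $[t_i,t_{i+1}]$ equals
\[
\big(G_2(t_{i+1})-G_2(t_i),K_je(t_i)\big)+\big(e(t_{i+1})-e(t_i),K_jG_2(t_{i+1})\big).
\]
We apply \eqref{eq:loc} with $\zeta=K_je(t_i)$ and \eqref{eq:kato} with $\xi=K_jG_2(t_{i+1})$. Both functions are non-negative, and \eqref{eq:K} gives
\[
[\zeta]_1\le C4^jy(t_i),\qquad [\xi]_\infty\le C4^j,\qquad \norm\xi_\infty\le1 .
\]
Sum over $i$ and let the mesh tend to zero. This is possible because $y$ is continuous and $K_je\in C([0,T];L^\infty(\Omega))$. Since $0\le(G_2,K_je)\le y$, we find
\begin{equation}\label{eq:scale}
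c_0\int_0^t\!\!\int_\Omega|\nabla b(\phi_2)|^2K_je\le y(0)+C4^jZ(t)+k\mathcal I(t).
\end{equation}
Also $\int_0^t\int_\Omega K_je\le2Z(t)$. The Cauchy--Schwarz inequality therefore yields
\begin{equation}\label{eq:scale2}
2^{-j}\int_0^t\!\!\int_\Omega|\nabla b(\phi_2)|K_je\le CZ(t)+C2^{-j}\big(y(0)+\mathcal I(t)\big)^{1/2}Z(t)^{1/2}.
\end{equation}

\textsc{Summation over the scales.}
Let $n\ge1$ and insert \eqref{eq:U} in the definition of $\mathcal I$. For $j<n$ we use \eqref{eq:scale2}. The terms with $j\ge n$ contribute at most $C2^{-n}\norm{\nabla b(\phi_2)}_{L^2(Q_T)}\norm e_{L^2(Q_T)}$. Hence
\[
\mathcal I\le CnZ+C(y(0)+\mathcal I)^{1/2}Z^{1/2}+C2^{-n},
\]
and Young's inequality gives $\mathcal I\le y(0)+CnZ+C2^{-n}$. Taking $\xi=1$ in \eqref{eq:kato}, we arrive at
\begin{equation}\label{eq:final}
y(t)\le C_0\big(y(0)+2^{-n}\big)+C_0n\int_0^tmy\qquad\text{for all }n\ge1 .
\end{equation}
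The same argument, with the same $C_0$, applies from any initial time $t_0\in[0,T)$.

Divide $[0,T]$ into $l$ intervals on each of which $C_0\int m\le\frac12\log2$. On such an interval $[t_0,t_1]$, Gronwall's lemma gives
\[
y(t)\le C_02^{n/2}\big(y(t_0)+2^{-n}\big)\qquad\text{for all }n\ge1 .
\]
If $y(t_0)=0$, let $n\to\infty$. Otherwise take the least $n\ge1$ with $2^{-n}\le y(t_0)$. Since $y$ is bounded, in both cases $y(t)\le Cy(t_0)^{1/2}$. Iteration gives $y(t)\le Cy(0)^\alpha$ on $[0,T]$ with $\alpha=2^{-l}$, and uniqueness follows.

The numbers $C$ and $l$ depend on the solutions only through bounds for $\norm{\sigma_i}_{L^\infty(0,T;H)}$ and $\norm{h(\phi_i)}_{L^2(Q_T)}$. By uniqueness, both solutions are limits of those in Proposition \ref{prop:appr}. These norms are therefore controlled by $M$.\qed

\section{Proof of Theorem \ref{thm:lim}}\label{sec:lim}

We follow the compactness scheme of \cite{PP,CFGP}, with \eqref{eq:Feta} replacing the condition $\sqrt P\le Cb$. From now on constants are independent of $\delta$, which is assumed small.

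\medskip
\textsc{Energy estimate.}
The competitor $v=\phi_0$ in \eqref{eq:F} and formula \eqref{eq:EF} show that $\mathcal E_\delta(\phi_0,\sigma_0)\le C$. We have $\Psi_-(u)+\chi\sigma(1-u)\ge-\sigma^2/4-C(1+u^2)$ and $u^2\le2+2\mu^2/k^2$. For large $k$ it follows that
\[
\mathcal E_\delta\ge\frac\gamma2\norm{\nabla u}^2+\frac1{4k}\norm\mu^2+\frac14\norm\sigma^2-C .
\]
By \eqref{eq:energy}, $u_\delta$ is bounded in $L^\infty(0,T;V)$ and $\sigma_\delta$ in $L^\infty(0,T;H)\cap L^2(0,T;V)$. Moreover, $J_\delta$, $\one_E\sqrt{P(\phi_\delta)}R_\delta$ and $F_\delta$ are bounded in $L^2(Q_T)$. Hence $\partial_t\phi_\delta$ and $\partial_t\sigma_\delta$ are bounded in $L^2(0,T;V^*)$.

\medskip
\textsc{Entropy estimate.}
From $\phi=u+\mu/k$ and $-\gamma\Delta u=\mu-r$ we get
\[
(\nabla\mu,\nabla\phi)=k^{-1}\norm{\nabla\mu}^2+\gamma^{-1}(\mu,\mu-r).
\]
Thus \eqref{eq:entropy} and \eqref{eq:Feta} imply
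\[
\gamma^{-1}\norm{\mu_\delta}_{L^2(Q_T)}^2+k^{-1}\norm{\nabla\mu_\delta}_{L^2(Q_T)}^2\le C+C\norm{\mu_\delta}_{L^2(Q_T)} .
\]
Therefore $\mu_\delta$ and $h(\phi_\delta)=P(\phi_\delta)q_\delta-F_\delta$ are bounded in $L^2(Q_T)$, $u_\delta$ is bounded in $L^2(0,T;W)$, and $\phi_\delta-u_\delta\to0$ in $L^2(0,T;V)$.

\medskip
\textsc{Passage to the limit.}
By the Aubin--Lions lemma, a subsequence of $(\phi_\delta,\sigma_\delta)$ converges in $L^2(Q_T)$ and a.e. Interpolation gives $u_\delta\to\phi$, and then $\phi_\delta\to\phi$, in $L^2(0,T;V)$. The stated weak convergences follow from the bounds, and $\mu=-\gamma\Delta\phi+r$. As in Section \ref{sec:ex}, $h(\phi_\delta)\rightharpoonup h(\phi)$ and $F_\delta\rightharpoonup F$ in $L^2(Q_T)$. So \eqref{eq:weak} passes to the limit.

By \eqref{eq:J}, identity \eqref{eq:flux} holds for $\delta>0$. If $\xi$ is bounded, then $\dv(b(\phi_\delta)\xi)$ and $\beta(\phi_\delta)\nabla\phi_\delta$ converge strongly in $L^2(Q_T)$, so \eqref{eq:flux} holds in the limit. A general $\xi$ is approximated in $V^d$ by $\xi\min\{1,n/|\xi|\}$, which suffices because $\nabla\phi(t)\in L^6(\Omega)^d$ for a.e.\ $t$.\qed

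\section{Proof of Theorem \ref{thm:rate}}\label{sec:rate}

We first take $\delta>0$ small and drop the index $\delta$. We write $b=b(\phi)$ and $\tilde b=b(\tilde\phi)$, and likewise for the other quantities. Set
\begin{gather*}
w=\phi-\tilde\phi,\quad z=u-\tilde\phi,\quad \rho=\sigma-\tilde\sigma,\quad \nu=\mu-\tilde\mu,\quad Y=\norm w+\norm\rho+\delta,\\
\tp=\eta'(\tilde\phi),\qquad \mathcal H=\mathcal S(\phi)-\mathcal S(\tilde\phi)-(\tp,w)\ge\frac{\norm w^2}{2\max b}.
\end{gather*}
The functions $\tp$, $\nabla\tp=\nabla\tilde\phi/\tilde b$, $\Delta\tp$, $\tilde q$ and $\tilde r$ are bounded, and $\partial_{\n}\tp=0$. Distinguishing the cases $|w|\le\kappa$ and $|w|>\kappa$, we deduce from \ref{A8} and \ref{A9} that
\begin{equation}\label{eq:lip}
|b-\tilde b|+|b'-\tilde b'|+|\beta-\tilde\beta|\le C|w|,\qquad |b-\tilde b-\tilde b'w|\le Cw^2 .
\end{equation}

\textsc{Elliptic estimates.}
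By \eqref{eq:mu},
\begin{equation}\label{eq:ell}
w=z+k^{-1}(\nu+\tilde\mu),\qquad \nu=-\gamma\Delta z+r-\tilde r,\qquad |r-\tilde r|\le L|z|+\chi|\rho| .
\end{equation}
Eliminating $\nu$ and testing with $z$ gives $(k-L)\norm z\le k\norm w+\chi\norm\rho+\norm{\tilde\mu}$. Since $\norm{\nabla z}^2\le\norm z\norm{\Delta z}$, we obtain
\begin{equation}\label{eq:ell2}
\norm z\le CY,\quad \norm{\Delta z}\le C(Y+\norm\nu),\quad \norm{\nabla w}^2\le CY(Y+\norm\nu)+3k^{-2}\norm{\nabla\nu}^2 .
\end{equation}

\textsc{Relative entropy identity.}
The function $\mathcal H$ is absolutely continuous, and
\[
\mathcal H'=\ddt\mathcal S(\phi)-\langle\partial_t\phi,\tp\rangle-(\partial_t\tilde\phi,w/\tilde b).
\]
Let $X=\nabla\phi-b\nabla\tp=\nabla w-(b-\tilde b)\nabla\tp$, which vanishes a.e.\ outside $E$. Observe that
\[
\tilde J=\tilde b(\nabla\tilde\mu+\tilde\beta\nabla\tp),\qquad \tilde b\nabla(w/\tilde b)=X+(b-\tilde b-\tilde b'w)\nabla\tp .
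\]
We use \eqref{eq:weak}, \eqref{eq:entropy} and \eqref{eq:J}, and add the equation for $\rho$ tested with $\rho$. This gives
\begin{multline}\label{eq:rel}
\ddt\Big(\mathcal H+\frac12\norm\rho^2\Big)+\norm{\nabla\rho}^2+\int_\Omega\one_E\psi'|X|^2=-(\nabla\nu,X)-((\beta-\tilde\beta)\nabla\tp,X)\\
+\big(\nabla\tilde\mu+\tilde\beta\nabla\tp,(b-\tilde b-\tilde b'w)\nabla\tp\big)-\chi(\Delta z,\rho)+\int_\Omega\mathcal R,
\end{multline}
where
\[
\mathcal R=F(\one_E\eta'(\phi)-\tp)-\tilde Fw/\tilde b-(F-\tilde F)\rho .
\]
By \eqref{eq:ell} and integration by parts,
\[
-(\nabla\nu,X)=-\frac{\norm\nu^2}\gamma-\frac{\norm{\nabla\nu}^2}k+\frac{(\nu,r-\tilde r)}\gamma+\frac{(\nu,\Delta\tilde\mu)}k-\big(\nu,\dv((b-\tilde b)\nabla\tp)\big).
\]
By \eqref{eq:lip}, $|X|+|\dv((b-\tilde b)\nabla\tp)|\le C(|w|+|\nabla w|)$. Hence
\begin{multline}\label{eq:rel2}
\ddt\Big(\mathcal H+\frac12\norm\rho^2\Big)+\norm{\nabla\rho}^2+\frac{\norm\nu^2}\gamma+\frac{\norm{\nabla\nu}^2}k\\
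\le C(Y+\norm\nu)(Y+\norm{\nabla w})+C\delta\norm{\Delta\tilde\mu}\norm\nu+\int_\Omega\mathcal R .
\end{multline}

\textsc{The reaction term.}
We claim that
\begin{equation}\label{eq:react}
\int_\Omega\mathcal R\le\frac1{4\gamma}\norm\nu^2+CY(Y+\norm\nu).
\end{equation}
We first examine the coefficients near $s=1$. Since $\psi'=\beta\eta''$, there we have $\psi\le C\eta'$, and so $\eta'\to+\infty$. By \ref{A7}, $\eta'/\psi$ is bounded near $1$ if $P(1)>0$, and $P\eta'/\psi\to0$ if $P(1)=0$. Put $\omega=P\eta'\psi$. We can therefore fix $s_1\in(1-\kappa,1)$ such that, on $(s_1,1)$,
\begin{equation}\label{eq:s1}
\begin{gathered}
\eta'>2\sup|\tp|,\qquad \psi>2\sup|\tilde q|,\\
h^2+(P\eta')^2\le C\omega,\qquad \big((P-P(1))\eta'\big)^2\le\frac\omega{16\gamma}.
\end{gathered}
\end{equation}
The function $g(s)=P(1)(\eta'(s)-\eta'(s_1))_+$ is non-decreasing and satisfies $g^2\le C\omega$ on $(s_1,1)$. Either $g\equiv0$, or $\phi<1$ a.e.\ and $g\le C|h|$. In both cases $g(\phi)\in L^2(Q_T)$.

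Let $O=\{s_1<\phi<1\}$ and $\Theta=|w|+|\rho|+|z|$. Note that $q-\tilde q=\rho-\chi z-\nu$. Where $|w|\le\kappa$, we write
\[
\mathcal R=(F-\tilde F)(\eta'(\phi)-\tp-\rho)+\tilde F(\eta'(\phi)-\tp-w/\tilde b)
\]
and obtain $\mathcal R\le C\Theta(\Theta+|\nu|)$ from \ref{A9}. Where $|w|>\kappa$ outside $O$, \ref{A7} and \eqref{eq:F0} give $|F|(1+\one_E|\eta'(\phi)|)\le C(1+|q-\tilde q|)$. Since $1\le|w|/\kappa$ there, the same bound on $\mathcal R$ follows.

On $O$ we also have $|w|>\kappa$, and by \eqref{eq:s1}
\begin{align*}
F(\eta'-\tp)&=P(\eta'-\tp)(\tilde q-\psi)+P(\eta'-\tp)(q-\tilde q)\\
&\le-\frac\omega4+P\eta'(\rho-\chi z-\nu)+C|q-\tilde q| .
\end{align*}
In the product with $\nu$ we split $P\eta'=g+(P-P(1))\eta'+P(1)\eta'(s_1)$. Young's inequality and \eqref{eq:s1} give
\[
P\eta'|\rho-\chi z|+|h\rho|\le\frac\omega{16}+C\Theta^2,\qquad |(P-P(1))\eta'\nu|\le\frac\omega{16}+\frac{\nu^2}{4\gamma}.
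\]
Consequently
\begin{equation}\label{eq:O}
\mathcal R\le-\frac\omega8-g(\phi)\nu+\frac{\nu^2}{4\gamma}+C\Theta(\Theta+|\nu|)\qquad\text{on }O .
\end{equation}

It remains to treat $g(\phi)\nu$, for which we use monotonicity. From $u-\delta\Delta u=\phi-r/k$ we get
\[
\mu=k(\phi-\Res_\delta\phi)+\Res_\delta r .
\]
The kernel of $\Res_\delta$ is symmetric, non-negative and of unit mass. Hence
\begin{equation}\label{eq:mono}
(g(\phi),\phi-\Res_\delta\phi)=\frac12\iint_{\Omega^2}\Res_\delta(x,x')\big(g(\phi(x))-g(\phi(x'))\big)\big(\phi(x)-\phi(x')\big)\ge0 .
\end{equation}
The functions $\tilde\mu$ and $\Res_\delta\tilde r$ are bounded, and at each time $|O|\le\norm w^2/\kappa^2$. Therefore
\[
-(g(\phi),\nu)\le\int_Og(\phi)\big(C+|\Res_\delta(r-\tilde r)|\big)\le\frac18\int_O\omega+CY^2 .
\]
Here $\omega=P\eta'q-F\eta'$ is integrable on $O$, since $P|\eta'|\le C(1+|h|)$ by \ref{A7}. Together with \eqref{eq:O}, this proves \eqref{eq:react}.

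\medskip
\textsc{Proof of (i).}
Insert \eqref{eq:react} in \eqref{eq:rel2} and use Young's inequality and \eqref{eq:ell2}. For small $\delta$, the term $Ck^{-2}\norm{\nabla\nu}^2$ is absorbed on the left. We obtain
\[
\ddt\Big(\mathcal H+\frac12\norm\rho^2\Big)+\norm{\nabla\rho}^2+\frac{\norm\nu^2}{4\gamma}+\frac{\norm{\nabla\nu}^2}{2k}\le C\big(\mathcal H+\norm\rho^2\big)+C\delta^2\big(1+\norm{\Delta\tilde\mu}^2\big).
\]
Since $\mathcal H(0)=0$ and $\rho(0)=0$, Gronwall's lemma and \eqref{eq:ell2} give \eqref{eq:rate}.

\medskip
\textsc{Proof of (ii).}
Let $(\phi,J,\sigma)$ be a weak solution for $\delta=0$. We first show that \eqref{eq:F0} and \eqref{eq:entropy} hold, with $-\mu\Delta\phi$ in place of $\nabla\mu\cdot\nabla\phi$. We use an inequality of Lions--Villani type \cite{LV}. If $v\in W$ and $\inf v>0$, then
\[
\int_\Omega\frac{|\nabla v|^4}{v^2}=\int_\Omega\frac{\dv(|\nabla v|^2\nabla v)}v\le C\norm[\Big]{\frac{|\nabla v|^2}v}\norm{D^2v}.
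\]
Taking $v=\phi+\eps$ and $v=1-\phi+\eps$ and letting $\eps\to0$, we find
\begin{equation}\label{eq:LV}
\one_E\frac{|\nabla\phi|^2}{\phi(1-\phi)}\in L^2(Q_T).
\end{equation}
Choose $\theta_n\in C_c^1((0,1))$ with $0\le\theta_n\uparrow1$, $\theta_n=1$ on $[1/n,1-1/n]$ and $s(1-s)|\theta_n'(s)|\le C$. Define now $\eta_n$ by $b\eta_n''=\theta_n$ and $\eta_n(1/2)=\eta_n'(1/2)=0$. We test with $\eta_n'(\phi)$ and take $\xi=\eta_n''(\phi)\nabla\phi$ in \eqref{eq:flux}. This gives
\[
\ddt\int_\Omega\eta_n(\phi)-\big(\mu,\theta_n(\phi)\Delta\phi+\theta_n'(\phi)|\nabla\phi|^2\big)+\int_\Omega\theta_n(\phi)\psi'(\phi)|\nabla\phi|^2=(Pq-h,\eta_n'(\phi)).
\]
By \eqref{eq:LV}, $\theta_n'(\phi)|\nabla\phi|^2\to0$ in $L^2(Q_T)$. Also $\theta_n(\phi)\Delta\phi\to\Delta\phi$ in $L^2(Q_T)$, because $\Delta\phi=0$ a.e.\ outside $E$. On the right, $P|\eta_n'|\le C(1+|h|)$. The product $h\eta_n'$ is bounded away from $s=1$, and near $s=1$ it is non-negative and non-decreasing in $n$. As in Section \ref{sec:ex}, all terms converge to finite limits after integration in time. Since $\eta_n'(1)\to+\infty$, this gives \eqref{eq:F0} and the entropy identity.

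We can now repeat the preceding steps with $\delta=0$ and $z=w$, omitting the terms that contain $k^{-1}$. In the derivation of \eqref{eq:rel}, $\nabla\mu$ is paired only with $\nabla\phi$ and $b\nabla\tp$, which are tangential fields in $V^d$. These pairings are read as $(\nabla\mu,\xi)=-(\mu,\dv\xi)$, and \eqref{eq:flux} replaces \eqref{eq:J}. In the reaction term, $\Res_0$ is the identity and \eqref{eq:mono} is replaced by $(g(\phi),-\Delta\phi)\ge0$. This last inequality follows by integrating by parts with $\min\{g,n\}$ in place of $g$. We arrive at
\[
\ddt\Big(\mathcal H+\frac12\norm\rho^2\Big)\le C\big(\mathcal H+\norm\rho^2\big).
\]
Hence $w=\rho=0$, and $J=\tilde J$ by \eqref{eq:flux}.\qed

\appendix
\section{Two technical lemmas}

\begin{lemma}\label{lem:chain}
Let $\phi\in H^1(0,T;V^*)$ with $0\le\phi\le1$. Let $g:\Omega\times[0,1]\to\R$ be bounded, measurable in $x$, and continuous and non-decreasing in $s$. Let $\hat g$ be a bounded measurable primitive of $g$ in $s$. If $g(\cdot,\phi)\in L^2(0,T;V)$, then $t\mapsto\int_\Omega\hat g(\cdot,\phi(t))$ is absolutely continuous on $[0,T]$, with derivative $\langle\partial_t\phi,g(\cdot,\phi)\rangle$.
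\end{lemma}

\begin{proof}
We use \cite[Lemme 3.3]{Br}, which states the following. Let $\Phi$ be proper, convex and lower semicontinuous on a Hilbert space, let $v$ be an $H^1$ curve, and let $\ell$ be an $L^2$ curve with $\ell\in\partial\Phi(v)$ a.e. Then $\Phi(v)$ is absolutely continuous, and its derivative is the scalar product of $\ell$ and $v'$.

On $V^*$, set $\Phi(v)=\int_\Omega\hat g(\cdot,v)$ if $0\le v\le1$, and $\Phi(v)=+\infty$ otherwise. This functional is convex. It is lower semicontinuous because, on its domain, convergence in $V^*$ implies weak convergence in $H$. For a.e.\ $t$, the Riesz image of $g(\cdot,\phi(t))\in V$ belongs to $\partial\Phi(\phi(t))$.
\end{proof}

For $s>0$, the resolvent $\Res_s=(1-s\Delta)^{-1}$ has a symmetric non-negative kernel of unit mass. It is therefore a contraction in every $L^p(\Omega)$, and $\norm{\Delta\Res_sf}_p\le2s^{-1}\norm f_p$.

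\begin{lemma}\label{lem:ker}
There is $C=C(\Omega)$ such that every $v\in W$ satisfies
\[
|\nabla v|\le C\sum_{j\ge0}2^{-j}\Res_{4^{-j}}|v-\Delta v|\qquad\text{a.e.\ in }\Omega .
\]
In particular, $\norm{\nabla v}_p\le C\norm{v-\Delta v}_p$ for $1\le p\le\infty$.
\end{lemma}

\begin{proof}
On a bounded Lipschitz domain, the Neumann heat kernel $\Gamma_t$ satisfies
\[
C^{-1}t^{-d/2}\exp\Big(-\frac{C|x-x'|^2}t\Big)\le\Gamma_t(x,x')\le Ct^{-d/2}\exp\Big(-\frac{|x-x'|^2}{Ct}\Big)
\]
for $0<t\le1$, and $\Gamma_t\le C$ for $t\ge1$ (see \cite[Chapter 3]{GS}). Since $\partial\Omega$ is $C^2$, we also have the local gradient estimate $|\nabla f(x,t)|\le C\ell^{-1}\sup|f|$ for solutions of the heat equation in $(B_\ell(x)\cap\Omega)\times(t-\ell^2,t]$ with $\partial_{\n}f=0$ on $\partial\Omega$ and $\ell\le1$. It follows from the local $W^{2,1}_p$ estimates with $p>d+2$ \cite[Chapter VII]{Li}. Taking $\ell=\frac12\min\{1,\sqrt t\}$ gives
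\[
|\nabla_x\Gamma_t(x,x')|\le Ct^{-(d+1)/2}\exp\Big(-\frac{|x-x'|^2}{Ct}\Big)\quad(t\le1),\qquad |\nabla_x\Gamma_t|\le C\quad(t\ge1).
\]
The kernel of $\Res_s$ is $s^{-1}\int_0^\infty\exp(-t/s)\Gamma_t\,\mathrm dt$. Hence $|\nabla_x\Res_1(x,x')|\le C|x-x'|^{1-d}$.

Given $x\ne x'$, choose $j\ge0$ with $2^{-j-1}<|x-x'|/\operatorname{diam}\Omega\le2^{-j}$. Integrating the lower Gaussian bound over $4^{-j}/2\le t\le4^{-j}$ gives
\[
2^{-j}\Res_{4^{-j}}(x,x')\ge c\,2^{j(d-1)}\ge c\,|x-x'|^{1-d}.
\]
Since $v=\Res_1(v-\Delta v)$, the lemma follows.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AACGV} A.~Agosti, P.~F.~Antonietti, P.~Ciarletta, M.~Grasselli, M.~Verani, A Cahn--Hilliard-type equation with application to tumor growth dynamics, \emph{Math. Methods Appl. Sci.} 40 (2017), 7598--7626.
\bibitem{Br} H.~Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.
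\bibitem{BEHL} A.~Brunk, H.~Egger, O.~Habrich, M.~Luk\'a\v cov\'a-Medvid'ov\'a, Relative energy estimates for the Cahn--Hilliard equation with concentration dependent mobility, arXiv:2102.05704.
\bibitem{BP} F.~Bubba, A.~Poulain, A nonnegativity preserving scheme for the relaxed Cahn--Hilliard equation with single-well potential and degenerate mobility, arXiv:1910.13211.
\bibitem{CFGP} C.~Cavaterra, M.~Fornoni, M.~Grasselli, B.~Perthame, On a relaxed Cahn--Hilliard tumour growth model with single-well potential and degenerate mobility, arXiv:2512.15426.
\bibitem{CGGGR} M.~Conti, P.~Galimberti, S.~Gatti, A.~Giorgini, G.~Ricchi, On the dynamics of an unconstrained phase-field approximation of the Cahn--Hilliard equation, arXiv:2611.40071.
\bibitem{DGJ} J.~I.~D\'iaz, G.~Galiano, A.~J\"ungel, On a quasilinear degenerate system arising in semiconductors theory. Part I, \emph{Nonlinear Anal. Real World Appl.} 2 (2001), 305--336.
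\bibitem{EPP} C.~Elbar, B.~Perthame, A.~Poulain, Degenerate Cahn--Hilliard and incompressible limit of a Keller--Segel model, arXiv:2112.10394.
\bibitem{ES} C.~Elbar, J.~Skrzeczkowski, Nonlocal-to-local convergence of the Cahn--Hilliard equation with degenerate mobility and the Flory--Huggins potential, arXiv:2407.03844.
\bibitem{EG} C.~M.~Elliott, H.~Garcke, On the Cahn--Hilliard equation with degenerate mobility, \emph{SIAM J. Math. Anal.} 27 (1996), 404--423.
\bibitem{FLR} S.~Frigeri, K.~F.~Lam, E.~Rocca, On a diffuse interface model for tumour growth with non-local interactions and degenerate mobilities, \emph{Springer INdAM Ser.} 22 (2017), 217--254.
\bibitem{GJZ} N.~Geltner, A.~J\"ungel, M.~Zhang, Well-posedness and asymptotic limits for a degenerate Keller--Segel system with volume filling, arXiv:2605.21296.
\bibitem{GS} P.~Gyrya, L.~Saloff-Coste, \emph{Neumann and Dirichlet heat kernels in inner uniform domains}, Ast\'erisque 336, 2011.
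\bibitem{HZO} A.~Hawkins-Daarud, K.~G.~van der Zee, J.~T.~Oden, Numerical simulation of a thermodynamically consistent four-species tumor growth model, \emph{Int. J. Numer. Methods Biomed. Eng.} 28 (2012), 3--24.
\bibitem{LW} Ph.~Lauren\c cot, D.~Wrzosek, A chemotaxis model with threshold density and degenerate diffusion, \emph{Progr. Nonlinear Differential Equations Appl.} 64 (2005), 273--290.
\bibitem{Li} G.~M.~Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.
\bibitem{LV} P.-L.~Lions, C.~Villani, R\'egularit\'e optimale de racines carr\'ees, \emph{C. R. Acad. Sci. Paris S\'er. I} 321 (1995), 1537--1541.
\bibitem{O} F.~Otto, $L^1$-contraction and uniqueness for quasilinear elliptic-parabolic equations, \emph{J. Differential Equations} 131 (1996), 20--38.
\bibitem{PP} B.~Perthame, A.~Poulain, Relaxation of the Cahn--Hilliard equation with singular single-well potential and degenerate mobility, \emph{European J. Appl. Math.} 32 (2021), 89--112.
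\bibitem{PS} J.~Pr\"uss, G.~Simonett, \emph{Moving Interfaces and Quasilinear Parabolic Evolution Equations}, Birkh\"auser, 2016.
\bibitem{Y} V.~I.~Yudovich, Non-stationary flows of an ideal incompressible fluid, \emph{Zh. Vychisl. Mat. i Mat. Fiz.} 3 (1963), 1032--1066.
\end{thebibliography}

\end{document}
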